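\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\dd}{{\mathrm{d}}}
\newcommand{\de}{\partial}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\pish}{\pi^\#}
\newcommand{\G}{\mathsf{G}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\uC}{\underline{\mathcal{C}}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rank}{rank}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\begin{document}

\title[Integration of Lie algebroids and their duals]
{On the integration of Lie algebroids and their duals: a proof by symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cattaneo showed that the path groupoid of a Lie algebroid $A$, integrable or not,
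is a Lagrangian subgroupoid of the groupoid that symplectic reduction assigns to
the Poisson manifold $A^*$. We give a short proof based on a retraction and an
anti-symplectic involution of $T^*A^*$. The infinite-dimensional part of the
argument becomes a few lines of linear algebra. As a complement we treat
coisotropic submanifolds of (twisted) Poisson manifolds, also without assuming
integrability.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}
A Lie algebroid $A$ need not come from a Lie groupoid. Its paths modulo homotopy
nevertheless form a groupoid $\G(A)$, which is the source-simply-connected
({\sf ssc}) Lie groupoid of $A$ whenever there is one \cite{CF,S}. The model for
this construction was the work of Cattaneo and Felder \cite{CaFe}, who obtained
the possibly singular symplectic groupoid of a Poisson manifold by reducing the
cotangent bundle of its path space.

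In \cite[Thm.~4.1]{C} Cattaneo proved that the general construction is contained
in the special one. The dual bundle $A^*$ is a Poisson manifold, the paths in $A$
form a Lagrangian submanifold of the cotangent bundle of its path space, and
this submanifold reduces to $\G(A)$. The delicate point is that the reduction of
an infinite-dimensional Lagrangian subspace may be merely isotropic (see
\cite{CC} for examples). The proof in \cite{C} writes out the characteristic
vector fields and the linearized constraints, and then excludes this possibility
by a computation which is described as lengthy and is omitted. For integrable $A$
the result can also be read off from the cotangent groupoid of \cite{CDW}, or
from later treatments of Lagrangian subgroupoids such as
\cite[Thm.~5.24]{CFlect}, \cite{St} and \cite{BCH2}. These all start from a
smooth groupoid.

In Sect.~\ref{sec-A*} we prove the theorem for every $A$ from two observations.
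First, $A$ is a retract of the Lie algebroid $T^*A^*$, so $\G(A)$ is a retract of
the symplectic groupoid of $A^*$. Second, $A$ is the fixed set of an involution
of $T^*A^*$ that preserves the Lie algebroid structure and reverses the symplectic
form. The Lagrangian property follows at once, before and after reduction. We
need no formula for the characteristic foliation, we solve no differential
equation, and we count no dimensions.

The ingredients are known. The retraction and the involution are the projection
and the multiplication by $-1$ of the vector bundle $T^*A^*\to A$, see \cite{MX}.
The idea of treating such scalar multiplications as Lie algebroid morphisms, and
of integrating them, is developed in \cite{BCH}. That anti-symplectic involutions
have Lagrangian fixed sets is classical \cite{Me}, and this has been combined with
finite-dimensional reduction, for instance in \cite{Fo}. Our Lemma~\ref{lem-inv}
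is a close relative of the results of \cite{CC} on the reduction of Lagrangian
subspaces with a Lagrangian complement. What we have not found elsewhere is the
use of this symmetry on path space to prove Cattaneo's theorem.

The theorem is extended in \cite{C} from the zero section of $A^*$ to any
coisotropic submanifold, where the symmetry is no longer available. For
completeness we prove this extension in Sect.~\ref{sec-coiso}, by adapting to the
singular case the dimension count familiar from the smooth one. Twisted Poisson
manifolds are the subject of Sect.~\ref{sec-twist}. Neither Section is needed for
the main theorem.

\section{Preliminaries}\label{sec-prel}
Submanifolds are embedded, repeated indices are summed, and $I=[0,1]$.

\subsection{Lie algebroids}
Let $E\to B$ be a Lie algebroid with anchor $\rho$. In coordinates $x^i$ on $B$
and a local frame $e^\mu$ we write $\rho(e^\mu)=\rho^{\mu i}\de_i$ and
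$[e^\mu,e^\nu]=f^{\mu\nu}_\lambda e^\lambda$. A bundle map from a Lie algebroid
$E'$ to $E$ is locally given by functions $X^i$ and sections $a_\mu$ of $(E')^*$.
It is a {\sf morphism} if and only if
\begin{equation}\label{e:mor}
\dd X^i=\rho^{\mu i}(X)\,a_\mu,\qquad
\dd a_\lambda=-\tfrac12 f^{\mu\nu}_\lambda(X)\,a_\mu\wedge a_\nu .
\end{equation}
Here $\dd$ is the differential of $E'$, which for a tangent bundle is the de~Rham
differential.

\subsection{Poisson manifolds}
For a Poisson manifold $(M,\pi)$, the Lie algebroid $T^*_\pi M$ has anchor
$\pish\beta=\pi(\beta,\cdot)$ and bracket $[\dd f,\dd g]=\dd\{f,g\}$. One calls $M$
integrable when $T^*_\pi M$ is. The dual $A^*$ of a Lie algebroid $A$ has
coordinates $(x^i,\alpha^\mu)$, where $\alpha^\mu$ is evaluation on $e^\mu$. Its
Poisson structure is
\begin{equation}\label{e:piA}
\{x^i,x^j\}=0,\qquad \{\alpha^\mu,x^i\}=\rho^{\mu i},\qquad
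\{\alpha^\mu,\alpha^\nu\}=f^{\mu\nu}_\lambda\alpha^\lambda .
\end{equation}

\subsection{Symplectic reduction}\label{sr}
Let $V$ be a weak symplectic vector space, so that $V^\perp=0$. A subspace $W$ is
{\sf coisotropic} if $W^\perp\subset W$ and {\sf Lagrangian} if $W^\perp=W$. These
terms apply to submanifolds through their tangent spaces.

Let $\calL$ be a Lagrangian and $\calC$ a coisotropic submanifold, and write $L$
and $W$ for their tangent spaces at a common point. The intersection is
{\sf clean} if it is a submanifold with tangent spaces $L\cap W$. Following
\cite{C}, we call it {\sf symplectically regular} if moreover, at each point,
\begin{equation}\label{e:reg}
(L\cap W)^\perp=L+W^\perp .
\end{equation}
Intersecting \eqref{e:reg} with $W$ gives
$(L\cap W)^\perp\cap W=(L\cap W)+W^\perp$. This says that the image of $L\cap W$ in
$W/W^\perp$ is Lagrangian.

\section{Integration by paths}\label{sec-paths}
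We state the two constructions that are to be compared. For a vector bundle $E$,
let $\calP(E)$ be the Banach manifold of $C^1$ bundle maps $TI\to E$ with $C^2$
base map. Its points may be viewed as paths $\gamma$ in $E$, and its tangent
vectors as vector fields along $\gamma$. A bundle map induces, by composition, a
smooth map of these manifolds, which we denote by the same letter.

If $E$ is a Lie algebroid, let $\PP(E)\subset\calP(E)$ be the set of morphisms. A
{\sf homotopy} between two of them is a morphism $T(I\times I)\to E$ that
restricts to them over $I\times\{0\}$ and $I\times\{1\}$, and vanishes on vectors
tangent to $\de I\times I$.

\begin{enumerate}
\item[(A)] (\cite[Sects.~2 and~4]{CF}) $\PP(E)$ is a submanifold of $\calP(E)$, and
the homotopy classes are the leaves of a foliation $\calF(E)$. Concatenation makes
the leaf space $\G(E)$ a groupoid, the possibly singular ssc groupoid of $E$. If
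$E$ is integrable, then $\G(E)$ is its ssc Lie groupoid and $\PP(E)\to\G(E)$ is a
submersion.
\item[(B)] (\cite{CaFe,CFPoiss}) Let $M$ be a Poisson manifold and
$\omega=\dd\eta_i\wedge\dd x^i$ the canonical form of $T^*M$. Give
$T^*PM:=\calP(T^*M)$ the weak symplectic form
\[
\Omega(v,w)=\int_I\omega\bigl(v(t),w(t)\bigr)\,\dd t .
\]
Then $\calC(M):=\PP(T^*_\pi M)$ is coisotropic, with characteristic foliation
$\calF(T^*_\pi M)$. The reduced space $\uC(M)=\G(T^*_\pi M)$ is the possibly
singular ssc symplectic groupoid of $M$.
\end{enumerate}

The role of the tangent space of $\G(E)$ at $[\gamma]$ is played by
\[
\nu_\gamma(E):=T_\gamma\PP(E)/T_\gamma\calF(E),
\]
which is the actual tangent space when $E$ is integrable. A morphism
$\varphi\colon E'\to E$ takes paths to paths and homotopies to homotopies. It
therefore induces, functorially, a groupoid morphism $\G(\varphi)$ and linear maps
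$\nu_\gamma(E')\to\nu_{\varphi\gamma}(E)$. If both algebroids are integrable,
$\G(\varphi)$ is smooth and these maps are its differentials.

When $E=T^*_\pi M$, the form $\Omega$ makes the spaces $\nu_\gamma(E)$ symplectic.
We then call $\G(\varphi)$ a (possibly singular) {\sf Lagrangian immersion} if the
above linear maps are injective with Lagrangian image. For Lie groupoids this is
the usual notion.

\section{The groupoids of $A$ and $A^*$}\label{sec-A*}
Let $A$ be a Lie algebroid. Write $(x,\alpha;\eta,a)$ for the covector
$\eta_i\,\dd x^i+a_\mu\,\dd\alpha^\mu$ at the point $(x,\alpha)$ of $A^*$, and
consider the bundle maps
\begin{align*}
\iota&\colon A\to T^*A^*, & (x,a)&\mapsto(x,0;0,a),\\
r&\colon T^*A^*\to A, & (x,\alpha;\eta,a)&\mapsto(x,a),\\
\sigma&\colon T^*A^*\to T^*A^*, & (x,\alpha;\eta,a)&\mapsto(x,-\alpha;-\eta,a).
\end{align*}
They are globally defined. The map $\iota$ identifies $A$ with the conormal bundle
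of the zero section, $r$ restricts a covector to the fiber of $A^*$, and $\sigma$
is minus the cotangent lift of $\alpha\mapsto-\alpha$. Since
$r\circ\iota=\mathrm{id}$, the map $\iota$ embeds $\calP(A)$ as a submanifold of
$T^*PA^*$.

\begin{Thm}[{\cite[Thm.~4.1]{C}}]\label{thm-main}
Let $A$ be any Lie algebroid.
\begin{enumerate}
\item[(i)] The submanifold $\calP(A)\subset T^*PA^*$ is Lagrangian. It meets
$\calC(A^*)$ in $\PP(A)$, and this intersection is clean and symplectically
regular.
\item[(ii)] The image of the intersection in $\uC(A^*)$ is a possibly singular
Lagrangian subgroupoid isomorphic to $\G(A)$. That is, the groupoid morphism
$\G(\iota)\colon\G(A)\to\uC(A^*)$ is an injective Lagrangian immersion.
\item[(iii)] If one of $A$ and $A^*$ is integrable, then so is the other, and
$\G(\iota)$ is a Lagrangian embedding of ssc Lie groupoids.
\end{enumerate}
\end{Thm}

We use two Lemmata.

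\begin{Lem}\label{lem-maps}
The maps $\iota$, $r$ and $\sigma$ are morphisms of Lie algebroids.
\end{Lem}
\begin{proof}
By \eqref{e:piA}, for a bundle map $(X,\alpha;\eta,a)$ into $T^*_\pi A^*$ the
equations \eqref{e:mor} read
\begin{align*}
\dd X^i&=\rho^{\mu i}a_\mu,\\
\dd a_\lambda&=-\tfrac12 f^{\mu\nu}_\lambda\,a_\mu\wedge a_\nu,\\
\dd\alpha^\nu&=\alpha^\lambda f^{\mu\nu}_\lambda a_\mu-\rho^{\nu i}\eta_i,\\
\dd\eta_k&=-\tfrac12\alpha^\lambda\,\de_kf^{\mu\nu}_\lambda\,a_\mu\wedge a_\nu
-\de_k\rho^{\mu i}\,a_\mu\wedge\eta_i .
\end{align*}
The first two say that $(X,a)$ is a morphism into $A$. The last two are linear and
homogeneous in $(\alpha,\eta)$. Hence composition with $\iota$, $r$ or $\sigma$
takes morphisms to morphisms. Apply this to the identity maps.
\end{proof}

\begin{Lem}\label{lem-inv}
Let $S$ be a linear involution of a weak symplectic vector space $(V,\Omega)$ with
$S^*\Omega=-\Omega$, and let $L$ be its fixed subspace. Then
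$(L\cap W)^\perp=L+W^\perp$ for every $S$-invariant subspace $W$.
\end{Lem}
\begin{proof}
Put $v_\pm=\frac12(v\pm Sv)$. From $\Omega(Sv,w)=-\Omega(v,Sw)$ we get
\[
\Omega(v,w_+)=\Omega(v_-,w).
\]
As $w$ runs over $W$, the vector $w_+$ runs over $L\cap W$. So $v$ is orthogonal to
$L\cap W$ if and only if $v_-\in W^\perp$. In that case $v=v_++v_-$ lies in
$L+W^\perp$. Conversely, $L$ is orthogonal to $L\cap W$ because $v_-=0$ on $L$, and
$W^\perp$ is so by definition.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm-main}]
We first use the retraction. By Lemma~\ref{lem-maps}, $\iota$ maps $\PP(A)$ into
$\calC(A^*)$ and $r$ maps $\calC(A^*)$ into $\PP(A)$. As $r$ is the identity on
$\calP(A)$, we get $\calP(A)\cap\calC(A^*)=\PP(A)$. Fix a point $\gamma$ of this
intersection and put
\[
V=T_\gamma T^*PA^*,\qquad L=T_\gamma\calP(A),\qquad W=T_\gamma\calC(A^*).
\]
The same argument, applied to the differentials of $\iota$ and $r$, gives
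$L\cap W=T_\gamma\PP(A)$. So the intersection is clean. By functoriality, $r$ also
provides left inverses to $\G(\iota)$ and to the map $\nu_\gamma(A)\to W/W^\perp$.
Both are therefore injective.

Next we use the involution. It reverses the sign of
\[
\omega=\dd\eta_i\wedge\dd x^i+\dd a_\mu\wedge\dd\alpha^\mu,
\]
hence that of $\Omega$, and it fixes $\gamma$. Its differential $S\colon V\to V$
fixes exactly the vector fields along $\gamma$ whose $\alpha$- and
$\eta$-components vanish, that is, the elements of $L$. By Lemma~\ref{lem-maps},
$S$ preserves $W$. Applied to the subspace $V$, Lemma~\ref{lem-inv} gives
$L^\perp=L$. Applied to $W$, it gives \eqref{e:reg}, so by~\ref{sr} the image of
$\nu_\gamma(A)$ in $W/W^\perp$ is Lagrangian. This proves (i) and (ii).

The first claim of (iii) is classical: if $G$ integrates $A$, then $T^*G$
integrates $A^*$ \cite{CDW}, and a subalgebroid of an integrable Lie algebroid is
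integrable \cite{MM}. In this case $\G(\iota)$ is smooth and has the smooth left
inverse $\G(r)$, so it is an embedding. It is Lagrangian by (ii).
\end{proof}

The retraction shows that two paths in $A$ which are homotopic in $T^*A^*$ are
already homotopic in $A$. This is a global statement, and a comparison of the
tangent spaces of the two foliations would not give it. Its analogue for other
coisotropic submanifolds is false, as we shall now see.

\section{Coisotropic submanifolds}\label{sec-coiso}
Let $C$ be a {\sf coisotropic} submanifold of a Poisson manifold $M$, meaning that
$\pish$ maps the conormal bundle $N^*C$ into $TC$. If $f$ and $g$ vanish on $C$,
then so does $\{f,g\}$. Hence $N^*C$ is a Lie subalgebroid of $T^*_\pi M$ \cite{W}.

By a {\sf Lagrangian subgroupoid} over a submanifold $C$ we mean, in this Section,
a Lie groupoid $H\toto C$ with a morphism $H\to\uC(M)$ that covers the inclusion
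and is a Lagrangian immersion. Isomorphisms are required to commute with the maps
to $\uC(M)$.

\begin{Thm}[{cf.\ \cite[Thm.~5.4]{C}}]\label{thm-corr}
If $M$ is integrable, then $C\mapsto\G(N^*C)$ is a bijection from the coisotropic
submanifolds of $M$ to the isomorphism classes of ssc Lagrangian subgroupoids of
$\uC(M)$.
\end{Thm}

Immersions have to be allowed. For a circle $C$ in the symplectic plane, $\G(N^*C)$
is the fundamental groupoid of $C$, and its map to the pair groupoid $\uC(M)$ is
not injective. A condition on the source fibers is needed too. For
$M=\mathbb{R}$ and $\pi=0$, both $M\times\{0\}$ and $M\times\mathbb{Z}$ are
Lagrangian subgroupoids of $\uC(M)=T^*M$ over $M$.

The existence part of the Theorem does not require integrability.

\begin{Prop}[{cf.\ \cite[Prop.~5.5]{C}}]\label{prop-coiso}
Let $C$ be a coisotropic submanifold of any Poisson manifold $M$. Then
$\calP(N^*C)$ is Lagrangian in $T^*PM$, its intersection $\PP(N^*C)$ with
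$\calC(M)$ is clean and symplectically regular, and $\G(N^*C)\to\uC(M)$ is a
possibly singular Lagrangian immersion.
\end{Prop}

Here we need the infinitesimal form of (A), see \cite[Sect.~4]{CF}. Let $E\to B$ be
a Lie algebroid and $\gamma=(X,a)\in\PP(E)$. Write $(\xi^i,\zeta_\mu)$ for the local
components of $v\in T_\gamma\calP(E)$. Then $T_\gamma\PP(E)$ is the kernel of the
linearized constraint
\[
(Dv)^i=\dot\xi^i-\xi^k\de_k\rho^{\mu i}a_\mu-\rho^{\mu i}\zeta_\mu .
\]
The operator $D$ maps onto the $C^1$ sections of $X^*TB$, as one sees by solving a
linear differential equation for $\xi$. The subspace $T_\gamma\calF(E)$ has
codimension $\dim B+\rank E$ in $T_\gamma\PP(E)$. It consists of the vectors
\begin{equation}\label{e:delta}
\delta_b=\bigl(\rho^{\mu i}b_\mu,\ \dot b_\lambda+f^{\mu\nu}_\lambda a_\mu b_\nu\bigr),
\end{equation}
where $b$ is a $C^2$ section of $X^*E$ with $b(0)=b(1)=0$. For $E=T^*_\pi M$,
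substitution gives
$\omega(\delta_b,v)=\frac{\dd}{\dd t}\pair b\xi-\pair b{Dv}$. Integrating, we obtain
the moment map identity of \cite{CaFe},
\begin{equation}\label{e:moment}
\Omega(\delta_b,v)=-\int_I\pair b{Dv}\,\dd t .
\end{equation}

\begin{proof}[Proof of Prop.~\ref{prop-coiso}]
The tangent space $L$ of $\calP(N^*C)$ at a path $\gamma=(X,\eta)$ consists of the
vector fields along $\gamma$ that are tangent to $N^*C$. Since $N^*C$ is Lagrangian
in $T^*M$, the space $L$ is isotropic. Testing against fields supported in small
intervals gives $L^\perp=L$.

The constraint defining $\calC(M)$ restricts on $\calP(N^*C)$ to the one defining
$\PP(N^*C)$, and so does its linearization $D$. Thus the intersection is
$\PP(N^*C)$ and is clean. Let $\gamma$ belong to it, and put $W=T_\gamma\calC(M)$ and
$F=T_\gamma\calF(T^*_\pi M)$.

Suppose that $\delta_b\in F\cap L$. We show that $b$ is conormal, by the argument
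used for \cite[Lemma~5.6]{C}. Take coordinates adapted to $C$, with Latin indices
for the tangential directions and Greek ones for the transverse directions. Then
$\eta_k=0$, and $f^{\mu\nu}_k=0$ on $C$ because $N^*C$ is a subalgebroid. The
components $\zeta_k$ of $\delta_b$ vanish, so by \eqref{e:delta}
\[
\dot b_k+f^{\mu j}_k\eta_\mu b_j=0 .
\]
Starting from $b(0)=0$ and proceeding chart by chart, we get $b_k=0$. Hence
$\delta_b\in T_\gamma\calF(N^*C)$, and the map $\nu_\gamma(N^*C)\to W/F$ is injective.
Its image is isotropic of dimension $\dim C+\rank N^*C=\dim M$. Since $W/F$ is
symplectic of dimension $2\dim M$, the image is Lagrangian.

Regularity is now a consequence. Let $v$ be orthogonal to $L\cap W$. Then
\eqref{e:moment} vanishes for all conormal $b$, so $Dv$ is tangent to $C$. By the
surjectivity of $D$ for $N^*C$, there is $l\in L$ with $Dl=Dv$. The vector $v-l$
lies in $W$ and is orthogonal to $L\cap W$. By the preceding paragraph it lies in
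$(L\cap W)+F$. So $v\in L+F\subset L+W^\perp$. The other inclusion in \eqref{e:reg}
holds because $L$ is isotropic.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm-corr}]
If $C$ is coisotropic, then $N^*C$ is integrable by \cite{MM}. By
Prop.~\ref{prop-coiso}, $\G(N^*C)$ is an ssc Lagrangian subgroupoid, and $C$ is
recovered as its base.

Conversely, let $H\toto C$ be an ssc Lagrangian subgroupoid, with Lie algebroid
$E\subset T^*_\pi M$. At a unit $x$ we have $T_x\uC(M)=T_xM\oplus T^*_xM$, where
$(u,\beta)$ is represented at the constant path by $\xi=u+t\,\pish\beta$,
$\zeta=\beta$. So the symplectic form takes the value $\pair\beta u$ on $(0,\beta)$
and $(u,0)$. The subspace $T_xC\oplus E_x$ is isotropic and has dimension $\dim M$,
which forces $E=N^*C$. The anchor of $E$ is tangent to $C$, so $C$ is coisotropic.
Finally, a morphism of Lie algebroids integrates uniquely when the domain groupoid
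is ssc \cite{MM}. Hence $H$ is isomorphic to $\G(N^*C)$ over $\uC(M)$.
\end{proof}

\section{Twisted Poisson manifolds}\label{sec-twist}
Let $\pi$ be a Poisson structure twisted by a closed $3$-form $\phi$ \cite{SW}. Then
$T^*M$ is a Lie algebroid with anchor $\pish$ and bracket
\[
[\dd f,\dd g]=\dd\{f,g\}+\phi(\pish\dd f,\pish\dd g,\cdot\,).
\]
Replace $\omega$ by the nondegenerate form whose value at $\eta\in T^*M$ is
\[
\widetilde\omega(v_1,v_2)=\omega(v_1,v_2)-\phi(\pish\eta,\xi_1,\xi_2).
\]
The coefficient of $\phi$ varies with conventions. Ours is the one that cancels the
term $\phi(\pish\eta,\pish b,\xi)$ produced by the new bracket in
$\omega(\delta_b,v)$, so that \eqref{e:moment} still holds. It is shown in \cite{CX}
that the resulting form on paths descends to a nondegenerate multiplicative form on
the possibly singular groupoid $\uC(M)$. Up to sign, its differential is
$\mathsf{s}^*\phi-\mathsf{t}^*\phi$, where $\mathsf{s}$ and $\mathsf{t}$ are the
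source and the target.

As in \cite[Sect.~6]{C}, call $C$ {\sf coisotropic} if $\pish(N^*C)\subset TC$ and
\begin{equation}\label{e:hor}
\phi(\pish\beta,u,u')=0\qquad\text{for all }\beta\in N^*C\text{ and }u,u'\in TC .
\end{equation}
Then the extra term of the bracket is conormal whenever $f$ and $g$ vanish on $C$,
so $N^*C$ is a subalgebroid. The extra term of $\widetilde\omega$ vanishes on
$N^*C$, so $N^*C$ is Lagrangian. Apart from facts valid for all Lie algebroids, the
proof of Prop.~\ref{prop-coiso} used only these two properties, the identity
\eqref{e:moment} and the nondegeneracy of $W/F$. The Proposition therefore holds in
the twisted case.

So does Thm.~\ref{thm-corr}. Its proof is unchanged, because
$\widetilde\omega=\omega$ at constant paths with $\eta=0$, except that we must also
check \eqref{e:hor} for the base $C$ of a Lagrangian subgroupoid $H$. The reduced
form pulls back to zero on $H$, and hence so does
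$\mathsf{s}^*\phi-\mathsf{t}^*\phi$. Evaluating this $3$-form at a unit on
$(0,\beta)$, $(u,0)$ and $(u',0)$ gives \eqref{e:hor}.

\end{document}
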